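\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{{\rm SL}(2)}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Cauchy Problem for a Darboux Integrable Wave Map System\\
via a Linear Equation of Lie Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vassiliou reduced the Cauchy problem for wave maps into a certain Lorentzian surface to an
ordinary differential equation of Lie type for an action of $\SL$ on $\R^4$.
A short, elementary proof of this theorem is given.
The Cauchy data are arranged in a $2\times2$ matrix, the action is matrix multiplication,
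and the equation of Lie type is linear.
Its coefficients are smooth for all non-characteristic data.
The reduction to a Riccati equation, a criterion for blow-up and the hyperbolic Weierstrass
representation each follow in a few lines.

\medskip
\noindent{\it Mathematics Subject Classification:} 58E20; 35L71; 34A26
\end{abstract}

\section{Introduction}

A {\it wave map} is a critical point of the energy of maps from the Minkowski plane
$(\R^{1,1},dx\,dy)$ to a pseudo-Riemannian manifold.
If the target has Christoffel symbols $\Lambda^k_{ij}$, the Euler--Lagrange equation is
\[
\varphi^k_{xy}+\Lambda^k_{ij}(\varphi)\,\varphi^i_x\varphi^j_y=0 .
\]
For a few targets this system is Darboux integrable and can be solved by ordinary
differential equations. Vassiliou~\cite{V} studied the target
\begin{equation}\label{metric}
\left(\R^2,\ \frac{du_1^2-du_2^2}{1+e^{-u_1}}\right).
\end{equation}
His main theorem \cite[Theorem~1]{V} states that the Cauchy problem has a unique local solution,
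which is obtained from an equation of Lie type for an action of $\SL={\rm SL}(2,\R)$ on $\R^4$.
The proof uses eight first integrals on the space of 2-jets, an involutive overdetermined
system, the Cauchy characteristics of that system and the Vessiot algebra.
Anderson and Fels~\cite{AF} reduce the Cauchy problem for any Darboux integrable Pfaffian system
to an equation of Lie type. They lift the initial curve to the quotient representation
supplied by the structure theory of~\cite{AFV}.

There is also a relevant physics literature.
In suitable coordinates, \eqref{metric} is a region of Witten's two-dimensional black
hole~\cite{W}. For its Riemannian analogue this is pointed out in~\cite{CV}.
The general solution of the black hole sigma model can be derived from the gauged
Wess--Zumino--Witten model. One shows that the gauge field is flat, gauges it away, and factorises
the group-valued field into functions of $x$ and of $y$. See Bars and Schulze
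\cite[Section~3]{BS} and references therein, and, for the Riemannian case, Ford, Jorjadze and
Weigt \cite[Section~4]{FJW}.
M\"uller and Weigt \cite{MW1,MW2} fit the general solution of the Riemannian model to initial
data. They use two second order linear equations, whose solutions are matched by an
auxiliary first order system, and they assume that two Wronskians do not vanish.

In this paper we prove Vassiliou's theorem by multiplying $2\times2$ matrices.
From the Cauchy data we write down three matrices $G$, $A$, $B$ along the initial curve, with
\[
\dot G=AG+GB .
\]
This identity shows at once that flowing $G$ by the linear equation $g_y=A(y)g$ solves the
Cauchy problem.
The only results we quote are the basic theory of linear ordinary differential equations and
Gronwall's inequality.
We need no exterior differential systems, no gauge field and no general solution, and there are
no constants to match.
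We also never divide by a derivative of the data. The argument therefore covers the points where
$u_y$ or $v_x$ vanishes (in the notation of Section~\ref{sec2}), at which the adapted
coordinates of~\cite{V} are singular.

Some of the ingredients are borrowed. The use of matrix entries as target coordinates comes
from~\cite{W}, and Lemma~\ref{lem} is the easy direction of the factorisation in \cite{BS,FJW}.
The entries of $A$ and $B$ are the classical parafermions of~\cite{BCR}, and the
quadrature~\eqref{ab} has a Riemannian counterpart in \cite[equation~(71)]{MW1}.
Lifting the initial curve is the strategy of~\cite{AF}.
What we add is the explicit lift~\eqref{GAB} and the resulting direct proof, valid for all data.

We recall the one notion needed to state the theorem.

\begin{definition}
Let a Lie group act on a manifold $M$, and let $A(t)$ be a smooth curve in its Lie algebra.
The associated {\it equation of Lie type} for a curve $z(t)$ in $M$ is
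\[
\frac{dz}{dt}=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\exp(\epsilon A(t))\cdot z .
\]
\end{definition}

We identify $\R^4$ with the space of real $2\times2$ matrices and let $\SL$ act by left
multiplication. The equations of Lie type are then $dg/dt=A(t)g$ with
$\operatorname{tr}A=0$.

\section{The Cauchy problem}\label{sec2}

In the null coordinates $u=u_1+u_2$, $v=u_1-u_2$, the metric~\eqref{metric} is $\rho\,du\,dv$
with $\rho=(1+e^{-(u+v)/2})^{-1}$.
Its only nonzero Christoffel symbols are $\Lambda^u_{uu}=\rho_u/\rho$ and
$\Lambda^v_{vv}=\rho_v/\rho$, so the wave map system is
\begin{equation}\label{uv}
u_{xy}+\frac{u_xu_y}{2\left(1+e^{u/2+v/2}\right)}=0,\qquad
v_{xy}+\frac{v_xv_y}{2\left(1+e^{u/2+v/2}\right)}=0 .
\end{equation}
Put $p=e^{u/2}$ and $q=e^{v/2}$. Since $p_{xy}=p(u_{xy}/2+u_xu_y/4)$, and likewise for $q$,
system~\eqref{uv} is equivalent to the following system for positive functions $p$, $q$:
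\begin{equation}\label{pq}
(1+pq)\,p_{xy}=q\,p_xp_y,\qquad (1+pq)\,q_{xy}=p\,q_xq_y .
\end{equation}
The group $\SL$ appears when $1+pq$ is written as a product $ab$.

\begin{lemma}\label{lem}
Let $g(x,y)=\left(\begin{smallmatrix}a&p\\ q&b\end{smallmatrix}\right)$ be a $C^1$ map into
$\SL$ such that
\[
g_y=\mat{0}{\alpha(y)}{\beta(y)}{0}g,\qquad g_x=g\mat{0}{\mu(x)}{\nu(x)}{0}.
\]
Then $p$ and $q$ satisfy~\eqref{pq}.
\end{lemma}

\begin{proof}
From $p_x=\mu a$, $p_y=\alpha b$ and $a_y=\alpha q$ we get $p_{xy}=\alpha\mu q$, and so
$ab\,p_{xy}=q\,p_xp_y$.
From $q_x=\nu b$, $q_y=\beta a$ and $b_y=\beta p$ we get $q_{xy}=\beta\nu p$, and so
$ab\,q_{xy}=p\,q_xq_y$.
Finally, $ab=1+pq$.
\end{proof}

The following is \cite[Theorem~1]{V}, with the action made explicit and a factor of $2$
corrected in part~2 (see Remark~\ref{factor}).

\begin{theorem}\label{main}
Let $\gamma$ be a smooth curve in the $xy$-plane with no horizontal or vertical tangent, and let
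$\n$ be a unit normal field on it. For arbitrary smooth functions $\phi_i$, $\psi_i$ on $\gamma$,
prescribe
\begin{equation}\label{data}
u=\phi_1,\qquad v=\phi_2,\qquad \frac{\partial u}{\partial\n}=\psi_1,\qquad
\frac{\partial v}{\partial\n}=\psi_2\qquad\text{on }\gamma .
\end{equation}
\begin{enumerate}
\item[$1.$] Near $\gamma$, problem \eqref{uv}, \eqref{data} has exactly one smooth solution.
The functions $e^{u/2}$ and $e^{v/2}$ are the off-diagonal entries of the solution of
\begin{equation}\label{Lie}
\frac{\partial g}{\partial y}=A(y)\,g,\qquad g|_\gamma=G,
\end{equation}
an equation of Lie type for the action of $\SL$ on $\R^4$ by left multiplication.
Here $A$ and $G$ are given explicitly in terms of the data by \eqref{ab} and~\eqref{GAB}.

\item[$2.$] The functions $u_1=\frac12(u+v)$, $u_2=\frac12(u-v)$ define the unique local wave map
into~\eqref{metric} which on $\gamma$ satisfies
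\[
u_1=\frac{\phi_1+\phi_2}{2},\quad u_2=\frac{\phi_1-\phi_2}{2},\quad
\frac{\partial u_1}{\partial\n}=\frac{\psi_1+\psi_2}{2},\quad
\frac{\partial u_2}{\partial\n}=\frac{\psi_1-\psi_2}{2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Both $x$ and $y$ are regular parameters on $\gamma$, and \eqref{uv} and \eqref{Lie} keep their
form when $x$ and $y$ are reparametrised separately.
So we may assume that $\gamma(t)=(t,t)$, with $t$ in an open interval~$I$. Fix $t_0\in I$.

\smallskip
{\it The initial matrix.}
Since $\n$ is transverse to $\gamma$, giving the data~\eqref{data} amounts to giving the values
of $p,q>0$ and of $p_x$, $p_y$, $q_x$, $q_y$ on $\gamma$, subject to $\dot p=p_x+p_y$ and
$\dot q=q_x+q_y$. A dot denotes $d/dt$.
In this paragraph the six symbols stand for these known functions of~$t$. Set
\begin{equation}\label{ab}
a=\exp\int_{t_0}^t\frac{q\,p_y+p\,q_x}{1+pq}\,dt,\qquad b=\frac{1+pq}{a},
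\end{equation}
which are positive, and
\begin{equation}\label{GAB}
G=\mat{a}{p}{q}{b}\in\SL,\qquad A=\mat{0}{p_y/b}{q_y/a}{0},\qquad B=\mat{0}{p_x/a}{q_x/b}{0}.
\end{equation}
By~\eqref{ab}, $b\dot a=qp_y+pq_x$. Subtracting this from $b\dot a+a\dot b=q\dot p+p\dot q$
leaves $a\dot b=pq_y+qp_x$. Hence
\begin{equation}\label{key}
AG+GB=\mat{qp_y/b}{p_y}{q_y}{pq_y/a}+\mat{pq_x/b}{p_x}{q_x}{qp_x/a}=\dot G .
\end{equation}

{\it Existence.}
Let $L(t)$ solve the linear equation $\dot L=AL$, with $L(t_0)$ the identity.
It is smooth on all of $I$, and $\det L=1$ because $\operatorname{tr}A=0$.
The solution of~\eqref{Lie} is the smooth map
\begin{equation}\label{formula}
g:I\times I\to\SL,\qquad g(x,y)=L(y)L(x)^{-1}G(x).
\end{equation}
By~\eqref{key},
\[
g_x=L(y)L(x)^{-1}\big(\dot G(x)-A(x)G(x)\big)=g\,B(x).
\]
So the off-diagonal entries of $g$ satisfy~\eqref{pq}, by Lemma~\ref{lem}.
On $\gamma$ we have $g=G$, $g_y=AG$ and $g_x=GB$. Thus \eqref{GAB} and \eqref{key} show that these
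entries have the prescribed values and first derivatives.
In particular they are positive near $\gamma$, and twice their logarithms solve
\eqref{uv},~\eqref{data}.

\smallskip
{\it Uniqueness.}
This is the classical estimate.
Let $w$ be the difference of two solutions $(u,v)$ on a {\it characteristic triangle} $T$, that is,
a closed triangle with vertices $(x_0,y_0)$, $(x_0,x_0)$, $(y_0,y_0)$.
The function $E=|w|+|w_x|+|w_y|$ vanishes on $\gamma$. By~\eqref{uv} and the mean value theorem,
$|w_{xy}|\le CE$ on $T$ for some constant~$C$.
Let $m(r)$ be the maximum of $E$ on $T\cap\{|x-y|\le r\}$.
Integrating from $\gamma$, vertically for $w$ and $w_x$ and horizontally for $w_y$, gives
$m(r)\le(1+2C)\int_0^r m$. Gronwall's inequality yields $m=0$.
Small characteristic triangles cover a neighbourhood of $\gamma$, so part~1 is proved.

\smallskip
System~\eqref{uv} is the wave map system of~\eqref{metric} in the coordinates $u=u_1+u_2$,
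$v=u_1-u_2$. Part~2 is therefore part~1 written in the coordinates $u_1$, $u_2$.
\end{proof}

\begin{example}\label{ex}
Take $\gamma(t)=(t,t)$, $\n=(\partial_x-\partial_y)/\sqrt2$ and
\[
\phi_1=-\phi_2=2\ln\lambda,\qquad \psi_1=\psi_2=\psi(t),
\]
where $\lambda>0$ is a constant and $\psi$ is any smooth function.
On $\gamma$ we have $u_x=v_x=-u_y=-v_y=\psi/\sqrt2$. Thus $qp_y+pq_x=0$, and
\[
G=\mat{1}{\lambda}{1/\lambda}{2},\qquad A=-\frac{\psi}{4}J,\qquad
J=\mat{0}{\lambda/\sqrt2}{\sqrt2/\lambda}{0}.
\]
Formula~\eqref{formula} gives $g=e^{\theta J}G$ with $\theta=\frac14\int_y^x\psi(t)\,dt$.
Since $J^2$ is the identity,
\[
u-2\ln\lambda=v+2\ln\lambda=2\ln\big(\cosh\theta+\sqrt2\sinh\theta\big).
\]
The case $\lambda=1$, $\psi=\sqrt2$ is Example~1 of~\cite{V}, and the case $\psi=1$ is Example~2
there.
\end{example}

\begin{remark}\label{factor}
In~\cite{V}, part~2 is printed without the factors $\frac12$.
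By rescaling $u_1$ and $u_2$, that version is correct if $e^{-u_1}$ is replaced by $e^{-u_1/2}$
in~\eqref{metric}.
For \eqref{metric} itself the factors are necessary, since otherwise $(2u,2v)$ would
solve~\eqref{uv} whenever $(u,v)$ does.
In Example~\ref{ex} with $\psi=1$, this would force $u_{xy}=-\frac12u_xu_y$ on $\gamma$, whereas in
fact $u_{xy}=-\frac14u_xu_y\ne0$ there.
\end{remark}

\section{The Riccati equation and blow-up}

We keep the normalisation $\gamma(t)=(t,t)$. From now on $a$, $p$, $q$, $b$ are the entries
of~\eqref{formula}, and $\alpha$, $\beta$, $\mu$, $\nu$ are the entries of $A$ and $B$, placed as
in Lemma~\ref{lem}.

The second column of~\eqref{Lie} reads $p_y=\alpha b$, $b_y=\beta p$.
Where the solution is defined, the ratio $\zeta=b/p$ therefore satisfies
\[
\zeta_y=\beta(y)-\alpha(y)\zeta^2,\qquad u_y=2\alpha(y)\zeta .
\]
So for all data, once $A$ and $G$ are known, $u$ is found from a Riccati equation and a quadrature.

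To compare with~\cite{V}, suppose that $\alpha\neq0$ and put
\[
z_1=p,\quad z_2=q,\quad z_3=u_y=\frac{2\alpha b}{p},\quad z_4=v_x=\frac{2\nu b}{q},\qquad
k_1=4\alpha\beta,\quad k_2=\frac{2\dot\alpha}{\alpha}.
\]
Differentiating by means of~\eqref{Lie} and using $ab=1+pq$, we obtain
\begin{gather*}
\frac{\partial z_1}{\partial y}=\frac{z_1z_3}{2},\qquad
\frac{\partial z_2}{\partial y}=\frac{k_1(1+z_1z_2)}{2z_1z_3},\\
\frac{\partial z_3}{\partial y}=\frac{k_1+k_2z_3-z_3^2}{2},\qquad
\frac{\partial z_4}{\partial y}=-\frac{k_1z_4}{2z_1z_2z_3}.
\end{gather*}
This is the nonlinear system of Lie type found in~\cite{V}, and its third equation is the Riccati
equation of \cite[Theorem~2]{V}.
Its singularities at $z_3=0$ come only from the change of variables.
For instance, $\psi(t)=t$ in Example~\ref{ex} gives $k_2=2/y$, although the solution is analytic
near $\gamma$.

Because \eqref{Lie} is linear, $g$ exists on the whole of $I\times I$. This tells us exactly how
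far the wave map extends.

\begin{corollary}\label{blow}
Problem \eqref{uv}, \eqref{data} has a smooth solution on a characteristic triangle
$T\subset I\times I$ if and only if $p>0$ and $q>0$ throughout $T$.
\end{corollary}

\begin{proof}
If $p,q>0$ on $T$, then $(2\ln p,2\ln q)$ is such a solution.
Otherwise $pq$ has a zero in $T$. Choose one, $P$, with $|x-y|$ minimal. It is not on $\gamma$.
At all points of $T$ closer to $\gamma$ than $P$ we have $p,q>0$.
By the uniqueness argument above, a smooth solution on $T$ would satisfy $e^{(u+v)/2}=pq$ at those
points. By continuity it would do so at $P$, which is impossible.
\end{proof}

It is asked in \cite[Example~2]{V} whether the solution with $\psi=1$ in Example~\ref{ex} is global
in time. By Corollary~\ref{blow} it exists precisely for $x-y>-4\ln(1+\sqrt2)$.
It is thus global as the time $x-y$ increases, and blows up in finite time in the other direction.

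\section{Hyperbolic Weierstrass representation}

The second main result of~\cite{V} is derived there from a superposition formula and the
generalised Goursat normal form. It too follows from Lemma~\ref{lem}.
The expressions for $p$ and $q$ in the proof below are the Lorentzian form of
\cite[equation~(62)]{MW1}.

\begin{theorem}[{\cite[Theorem~3]{V}}]
Let $f_1(s)$, $f_2(s)$, $h_1(t)$, $h_2(t)$ be real functions of class $C^2$.
Put $x=f_1(s)$, $y=h_1(t)$ and
\[
e^{u/2}=\frac{(th_2-1)\dot f_2+(2th_2-1)f_2^2}{h_2\,(f_2+s\dot f_2)},\qquad
e^{v/2}=\frac{(sf_2-1)\dot h_2+(2sf_2-1)h_2^2}{f_2\,(h_2+t\dot h_2)}.
\]
Near any point where $\dot f_1\dot h_1\ne0$ and both fractions are defined and positive,
$(u,v)$ solves~\eqref{uv}. Hence $u_1=\frac12(u+v)$, $u_2=\frac12(u-v)$ is a wave map
into~\eqref{metric}.
\end{theorem}

\begin{proof}
The row $\xi(t)=(t,\ t-1/h_2)$ and the column $\eta(s)=(s,\ s-1/f_2)^{T}$ have Wronskians
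\[
W_\xi=\frac{h_2+t\dot h_2}{h_2^2},\qquad W_\eta=\frac{f_2+s\dot f_2}{f_2^2}.
\]
Let $L(t)$ have rows $\xi$ and $\dot\xi/W_\xi$, and let $R(s)$ have columns $\eta$ and
$\dot\eta/W_\eta$.
Both matrices have determinant $1$, so $\dot LL^{-1}$ and $R^{-1}\dot R$ are trace-free.
The first row of $\dot LL^{-1}$ is $(0,W_\xi)$, and the first column of $R^{-1}\dot R$ is
$(0,W_\eta)^T$. So both have zero diagonal, and Lemma~\ref{lem} applies to $g=L(t)R(s)$ in the
variables $(s,t)$.
The off-diagonal entries of $g$ are $p=\xi\dot\eta/W_\eta$ and $q=\dot\xi\eta/W_\xi$, which are the
two fractions in the statement.
Finally, \eqref{pq} is unchanged by the substitution $x=f_1(s)$, $y=h_1(t)$.
\end{proof}

\section{Concluding remarks}

Formula~\eqref{formula} plays the role of d'Alembert's formula for wave maps into~\eqref{metric}.
It requires one quadrature along the initial curve and the fundamental solution of one linear
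$2\times2$ system.
It also explains blow-up. In the coordinates $p$, $q$ the target is the quadrant $p,q>0$ with the
metric $4\,dp\,dq/(1+pq)$, which is smooth across the axes.
By Corollary~\ref{blow}, a solution with smooth data breaks down only by reaching one of these
axes, which form the horizon of the black hole.

Our argument is tailored to this target and does not replace the general theory of~\cite{AF,AFV}.
It would be interesting to know which other Darboux integrable systems admit a lift of the Cauchy
data that, like~\eqref{GAB}, is explicit and regular for all non-characteristic data.

\begin{thebibliography}{99}

\bibitem{AF}
Anderson I.M., Fels M.E., The Cauchy problem for Darboux integrable systems and non-linear
d'Alembert formulas, {\it SIGMA} {\bf 9} (2013), 017, arXiv:1210.2370.

\bibitem{AFV}
Anderson I.M., Fels M.E., Vassiliou P.J., Superposition formulas for exterior differential systems,
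{\it Adv. Math.} {\bf 221} (2009), 1910--1963, arXiv:0708.0679.

\bibitem{BCR}
Bardakci K., Crescimanno M., Rabinovici E., Parafermions from coset models,
{\it Nuclear Phys.~B} {\bf 344} (1990), 344--370.

\bibitem{BS}
Bars I., Schulze J., Folded strings falling into a black hole, arXiv:hep-th/9405156.

\bibitem{CV}
Clelland J.N., Vassiliou P.J., A solvable string on a Lorentzian surface, arXiv:1303.0087.

\bibitem{FJW}
Ford C., Jorjadze G., Weigt G., Integration of the ${\rm SL}(2,\R)/{\rm U}(1)$ gauged WZNW theory by
reduction and quantum parafermions, {\it Theoret. and Math. Phys.} {\bf 128} (2001), 1046--1060,
arXiv:hep-th/0003246.

\bibitem{MW1}
M\"uller U., Weigt G., The complete solution of the classical ${\rm SL}(2,\R)/{\rm U}(1)$ gauged WZNW
field theory, arXiv:hep-th/9805215.

\bibitem{MW2}
M\"uller U., Weigt G., Integration of the ${\rm SL}(2,\R)/{\rm U}(1)$ gauged WZNW model with periodic
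boundary conditions, arXiv:hep-th/9907057.

\bibitem{V}
Vassiliou P.J., Cauchy problem for a Darboux integrable wave map system and equations of Lie type,
{\it SIGMA} {\bf 9} (2013), 024, arXiv:1303.4165.

\bibitem{W}
Witten E., String theory and black holes, {\it Phys. Rev.~D} {\bf 44} (1991), 314--324.

\end{thebibliography}

\end{document}
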